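\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\R{\mathbb{R}}
\newcommand\F{\mathcal{F}}
\newcommand\A{\mathcal{A}}
\newcommand\D{\mathcal{D}}
\renewcommand\L{\mathcal{L}}
\newcommand\hC{\widehat{C}}
\newcommand\hht{\widehat{t}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The Sharp Burkholder--Davis--Gundy Constant\\ and an Explicit Adjoint Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schachermayer and Stebegg characterised the constants $C$ for which Brownian motion satisfies $\E[\tau^{1/2}]\le C\,\E[B^*(\tau)]$ by the solvability of an ordinary integro-differential equation. Their argument assumes properties of the solutions that were observed numerically. We give a short proof which needs no such assumption. The adjoint equation is solved by an explicit series of theta type. This series determines which solutions are bounded, proves sharpness, and gives a formula for the optimal constant, whose value is $1.27265\dots$.
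\end{abstract}

\section{Introduction}

Let $B$ be a standard Brownian motion with $B(0)=0$ and filtration $(\F(t))_{t\ge0}$, and write $B^*(t)=\sup_{u\le t}|B(u)|$. Our subject is the following case of the inequalities of Burkholder, Gundy \cite{BuGu70} and Davis \cite{Da70}.

\begin{theorem}\label{thm:bdg}
For a suitable constant $C>0$, all bounded stopping times $\tau$ satisfy
\begin{equation}\label{bdg}
\E[\tau^{1/2}]\le C\,\E[B^*(\tau)].
\end{equation}
\end{theorem}

The work of Beiglb\"ock and Siorpaes \cite{BeSi15} allows $C=\frac32$. For martingales with jumps, Burkholder \cite{Bu02} found the sharp constant $\sqrt3$. Schachermayer and Stebegg \cite{ScSt18} related \eqref{bdg} to the ordinary integro-differential equation (OIDE)
\begin{align}
U(t)&=\sqrt t-C, & t&\ge t_0,\label{init}\\
2tU'(t)&=U(t)+\int_0^\infty[U(t+s)-U(t)]\,g(s)\,ds, & 0<t&\le t_0.\label{oide}
\end{align}
Its kernel is $g=-G'$, where, with $\mu_k=(k+\frac12)\pi$ and $\lambda_k=\mu_k^2/2$,
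\begin{equation}\label{G}
G(s)=2\sum_{k\ge0}e^{-\lambda_k s}=\sqrt{\frac{2}{\pi s}}\,\sum_{n\in\mathbb Z}(-1)^ne^{-2n^2/s}.
\end{equation}
The two series agree by Poisson summation. The first shows that $g>0$, and the derivative of the second is the series for $g$ used in \cite{ScSt18}. A \emph{solution} is a continuous function on $(0,\infty)$ which is $C^1$ on $(0,t_0]$ and satisfies \eqref{init} and \eqref{oide}, with the left derivative at $t_0$. It is \emph{well-defined} if it has a finite limit at $0$.

To state the result we put
\begin{equation}\label{Q}
Q(t)=\frac1{\sqrt t}\sum_{n\ge0}(-1)^ne^{-(2n+1)^2/(2t)},\qquad q=Q',\qquad
h(t)=\int_0^\infty\frac{G(s)}{2\sqrt{t+s}}\,ds .
\end{equation}
We shall see that $q$ has exactly one zero $\hht$ in $(0,\infty)$.

\begin{theorem}\label{thm:main}
For $C>0$ the following are equivalent.
\begin{enumerate}[(i)]
\item Inequality \eqref{bdg} holds for all bounded stopping times.
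\item For some $t_0>0$ the OIDE \eqref{init}, \eqref{oide} has a well-defined solution.
\item $\displaystyle C\ge\hC:=\frac1{Q(\hht)}\int_0^{\hht}h(t)q(t)\,dt$.
\end{enumerate}
Numerically, $\hht=0.903368\dots$ and $1.272655<\hC<1.272659$.
\end{theorem}

The equivalence of (i) and (ii), with the approximation $\hC\approx1.27267$, is Theorem 1.2 of \cite{ScSt18}. The proof there studies the value function of a stopping problem in three variables, and it takes as a hypothesis a description of the solutions of the OIDE obtained from an Euler-type scheme (Numerical Evidence 4.1 in that paper). We know of no earlier unconditional proof. The values $1.27267$ and $0.9036$ produced by that scheme are within $2\cdot10^{-5}$ of $\hC$ and $3\cdot10^{-4}$ of $\hht$, respectively, but the last printed digit of each needs correction.

The proof below works in one variable and with martingales in finite discrete time. It needs neither It\^o's formula nor regularity of a value function, and it uses no result of \cite{ScSt18}. We do owe to that paper the equation, the scaling reduction behind it, and the picture of the solutions which we prove in Section \ref{sec:oide}. Proving an inequality by means of a majorising supermartingale is Burkholder's method, as in \cite{Bu02}. Rescaled hitting times form a process of Ornstein--Uhlenbeck type, see Jeanblanc, Pitman and Yor \cite{JePiYo02}, and Laplace transforms are a standard tool for such processes, see Borovkov and Novikov \cite{BoNo08}. Testing an equation against a solution of its adjoint is classical, and our sharpness argument is in the spirit of linear programming duality for optimal stopping \cite{ChSt02}. The new ingredient is the function $Q$, which turns the OIDE into an equation with a positive kernel.

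Section \ref{sec:exit} derives the operator in \eqref{oide} from exit times, and Section \ref{sec:adj} introduces the adjoint solution. In Section \ref{sec:oide} we find all well-defined solutions. Section \ref{sec:sharp} proves the equivalences in Theorem \ref{thm:main}, and with them Theorem \ref{thm:bdg}. Section \ref{sec:num} evaluates the constant. The fact that $q$ changes sign only once is proved in the appendix.

\section{The Exit Times from a Growing Corridor}\label{sec:exit}

We write $\L F(\lambda)=\int_0^\infty e^{-\lambda t}F(t)\,dt$ and $z=\sqrt{2\lambda}$, and $*$ denotes convolution on $(0,\infty)$. The partial fraction expansion of $\tanh$ gives
\begin{equation}\label{LG}
\L G(\lambda)=\sum_{k\ge0}\frac{2}{\lambda+\lambda_k}=\frac{2\tanh z}{z},\qquad \int_0^\infty G(s)\,ds=2.
\end{equation}
For $a>1$ let $\sigma_a$ be the exit time from $(-1,1)$ of a Brownian motion started at $1/a$. Its law is given by the classical formulas
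\begin{equation}\label{sigma}
\E[e^{-\lambda\sigma_a}]=\frac{\cosh(z/a)}{\cosh z},\qquad
\P[\sigma_a>s]=\sum_{k\ge0}\frac{2}{\mu_k}\sin\Big(\mu_k\frac{a-1}{a}\Big)e^{-\lambda_ks}.
\end{equation}
For the first see \cite[Section 2.8.C]{KaSh88}; the second is the sine expansion of the solution of the heat equation on $(-1,1)$. Define the positive operator
\[
P_aF(t)=a\,\E[F(t/a^2+\sigma_a)] .
\]
Let $T_r=\inf\{t:|B(t)|=r\}$ and $Y_r=T_r/r^2$. By scaling, every $Y_r$ has the law of $T_1$, which has mean $1$. By the strong Markov property, symmetry and scaling,
\begin{equation}\label{markov}
\E\big[ar\,F(Y_{ar})\,\big|\,\F(T_r)\big]=r\,P_aF(Y_r)
\end{equation}
for measurable $F$ of at most linear growth.

Let $\D$ be the class of continuous functions $F$ on $(0,\infty)$ which are $C^1$ on $(0,t_1]$ and on $[t_1,\infty)$ for some $t_1>0$, with a bounded derivative on the latter interval. By $F'$ we mean the left derivative. For $F\in\D$ put
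\[
\A F(t)=F(t)-2tF'(t)+\int_t^\infty G(v-t)F'(v)\,dv .
\]
By Fubini's theorem, \eqref{oide} says that $\A U=0$ on $(0,t_0]$. Note also that
\begin{equation}\label{Aphi}
\A\phi=h-C\qquad\text{for}\qquad\phi(t):=\sqrt t-C.
\end{equation}

\begin{lemma}\label{lem:gen}
For $F\in\D$ and $t>0$ we have
\[
\lim_{a\searrow1}\frac{P_aF(t)-F(t)}{a-1}=\A F(t).
\]
If $F'$ is bounded, then for $1<a\le2$ the quotient is bounded in absolute value by $K(1+t)$, where $K$ depends only on $F$.
\end{lemma}

\begin{proof}
Write
\[
P_aF(t)-F(t)=\big[aF(t/a^2)-F(t)\big]+a\int_0^\infty F'(t/a^2+s)\,\P[\sigma_a>s]\,ds .
\]
The bracket divided by $a-1$ tends to $F(t)-2tF'(t)$. By \eqref{sigma} and $|\sin x|\le |x|$, the ratio $\P[\sigma_a>s]/(a-1)$ is at most $G(s)$ and tends to $G(s)$. Dominated convergence gives the limit, and the same decomposition gives the bound.
\end{proof}

\section{An Explicit Solution of the Adjoint Equation}\label{sec:adj}

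The series for $Q$ is alternating with decreasing terms. Hence $0<Q(t)<t^{-1/2}e^{-1/(2t)}$, and $Q$ vanishes at $0$ and at $\infty$. Moreover $Q$ is smooth, and $q$ vanishes at $0$ faster than any power. The function $t^{-1/2}e^{-m^2/(2t)}$, $m\ge0$, has Laplace transform $\sqrt{2\pi}\,e^{-mz}/z$. Summing over odd $m$ we get
\begin{equation}\label{LQ}
\L Q(\lambda)=\frac{c}{z\cosh z},\qquad c=\sqrt{\pi/2}.
\end{equation}

\begin{lemma}\label{lem:sign}
There is $\hht>0$ such that $q>0$ on $(0,\hht)$ and $q<0$ on $(\hht,\infty)$.
\end{lemma}

The proof is in the appendix. The lemma shows that $q$ is integrable, and \eqref{LQ} gives $\L q=\lambda\L Q=cz/(2\cosh z)$. The next lemma states in two ways that $q$ solves the equation adjoint to $\A U=0$.

\begin{lemma}\label{lem:adj}
We have
\begin{equation}\label{adj}
(G*q)(t)=2tq(t)+Q(t),\qquad t>0.
\end{equation}
For every $a>1$ and every bounded measurable $F$ we have
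\begin{equation}\label{inv}
\int_0^\infty q\,P_aF\,dt=\int_0^\infty qF\,dt .
\end{equation}
\end{lemma}

\begin{proof}
The Laplace transform of $2tq(t)$ is
\[
-\frac2z\,\frac{d}{dz}\,\frac{cz}{2\cosh z}=\frac{c\tanh z}{\cosh z}-\frac{c}{z\cosh z}=\L G\,\L q-\L Q .
\]
Both sides of \eqref{adj} are continuous, so \eqref{adj} follows. Each side of \eqref{inv} is the integral of $F$ against a finite signed measure, so it suffices to take $F(t)=e^{-\lambda t}$. By \eqref{sigma} the left side is then
\[
a\cdot\frac{c\,z/a}{2\cosh(z/a)}\cdot\frac{\cosh(z/a)}{\cosh z}=\L q(\lambda).\qedhere
\]
\end{proof}

Now define
\[
\Gamma(t)=\frac1{Q(t)}\int_0^th(r)q(r)\,dr,\qquad\text{so that}\qquad\hC=\Gamma(\hht).
\]

\begin{lemma}\label{lem:gamma}
We have $\Gamma>h$. The function $\Gamma$ is continuous, strictly decreasing on $(0,\hht\,]$, strictly increasing on $[\,\hht,\infty)$, and tends to $\infty$ at $0$ and at $\infty$.
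\end{lemma}

\begin{proof}
By \eqref{Q} and \eqref{LG} we have $h'<0$ and $0<h(t)\le t^{-1/2}$. Also $h(0+)=\infty$, because $G(s)\sim\sqrt{2/(\pi s)}$ as $s\searrow0$. Integration by parts yields
\[
\Gamma(t)=h(t)+\frac1{Q(t)}\int_0^t|h'(r)|\,Q(r)\,dr .
\]
This shows $\Gamma>h$ and, as $Q(\infty)=0$, gives both limits. Finally $\Gamma'=q\,(h-\Gamma)/Q$ has the sign of $-q$.
\end{proof}

\section{The Integro-Differential Equation}\label{sec:oide}

For every $C\in\R$ and $t_0>0$ the OIDE has exactly one solution. Indeed, for $u=U'$ on $(0,t_0]$ it reads
\[
2t\,u(t)=\sqrt{t_0}-C+\int_{t_0}^\infty\frac{G(v-t)}{2\sqrt v}\,dv+\int_t^{t_0}[G(v-t)-1]\,u(v)\,dv .
\]
This is a linear Volterra equation with an integrable kernel. After division by $2t$, the right side defines a contraction of the continuous functions on $[\varepsilon,t_0]$ in the norm $\sup_t e^{\gamma t}|u(t)|$, once $\gamma=\gamma(\varepsilon)$ is large enough.

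Only the behaviour at $0$ is therefore in question. We read it off from a first integral. For $F\in\D$ let
\[
J_F(t)=Q(t)F(t)+\iint_{0<r<t<v}q(r)\,G(v-r)\,F'(v)\,dr\,dv .
\]
The double integral converges absolutely and is at most $2\sup_{v>t}|F'(v)|\int_0^t|q|$ in absolute value.

\begin{lemma}\label{lem:first}
For $F\in\D$ and $0<t<t'$ we have
\begin{align}
J_F(t')-J_F(t)&=\int_t^{t'}q(r)\,\A F(r)\,dr,\label{lagrange}\\
J_F(t)-Q(t)\,\A F(t)&=2tQ(t)F'(t)-\int_t^\infty\kappa(t,v)F'(v)\,dv,\label{kernel}
\end{align}
where $\kappa(t,v)=\int_0^tQ(r)g(v-r)\,dr$. This kernel satisfies
\begin{equation}\label{mass}
\kappa>0,\qquad\int_t^\infty\kappa(t,v)\,dv<2tQ(t).
\end{equation}
\end{lemma}

\begin{proof}
In passing from $t$ to $t'$, the domain of the double integral gains $\{t<r<t'<v\}$ and loses $\{r<t<v<t'\}$. Add the triangle $\{t<r<v<t'\}$ to both sets. The increment of the double integral is then seen to be
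\[
\int_t^{t'}q(r)\int_r^\infty G(v-r)F'(v)\,dv\,dr-\int_t^{t'}F'(v)\,(G*q)(v)\,dv .
\]
Inserting \eqref{adj} and adding $\int_t^{t'}(qF+QF')$ gives \eqref{lagrange}.

Integration by parts gives $\int_0^tq(r)G(v-r)\,dr=Q(t)G(v-t)-\kappa(t,v)$ for $v>t$, and \eqref{kernel} follows from the definitions. Finally $\kappa>0$ since $Q,g>0$, and by \eqref{adj}
\[
\int_t^\infty\kappa(t,v)\,dv=(G*Q)(t)=\int_0^t[2rq(r)+Q(r)]\,dr=2tQ(t)-\int_0^tQ(r)\,dr.\qedhere
\]
\end{proof}

For $\phi=\sqrt t-C$ the bound on the double integral shows that $J_\phi(0+)=0$. So \eqref{lagrange} and \eqref{Aphi} give
\begin{equation}\label{Jphi}
J_\phi(t)=Q(t)\,[\Gamma(t)-C].
\end{equation}

\begin{proposition}\label{prop:oide}
Let $U$ be the solution with parameters $C$ and $t_0$.
\begin{enumerate}[(i)]
\item If $C=\Gamma(t_0)$, then $0<U'<1/(2\sqrt{t_0})$ on $(0,t_0]$. In particular $U$ is Lipschitz, well-defined, and $U\ge\phi$.
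\item If $C<\Gamma(t_0)$, then $U(0+)=-\infty$. If $C>\Gamma(t_0)$, then $U(0+)=+\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{lagrange}, $J_U$ is constant on $(0,t_0]$. Since $U=\phi$ on $[t_0,\infty)$, the constant is $\beta=J_\phi(t_0)=Q(t_0)[\Gamma(t_0)-C]$. Thus \eqref{kernel} becomes
\begin{equation}\label{positive}
2tQ(t)\,U'(t)=\beta+\int_t^\infty\kappa(t,v)U'(v)\,dv,\qquad0<t\le t_0 .
\end{equation}

(i) Here $\beta=0$. The bounds $0<U'(v)<1/(2\sqrt{t_0})$ hold for $v>t_0$. If they failed somewhere in $(0,t_0]$, there would be a largest point $t$ of failure, as $U'$ is continuous on this interval. They would then hold for all $v>t$, and by \eqref{positive} and \eqref{mass} also at $t$, a contradiction. It follows that $U'<\phi'$ on $(0,t_0]$. Together with $U(t_0)=\phi(t_0)$ this gives $U\ge\phi$.

(ii) Let $U_0$ be the solution with parameters $\Gamma(t_0)$ and $t_0$, and put $D=(U-U_0)/\beta$. Then $D'=0$ on $(t_0,\infty)$, and
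\[
2tQ(t)\,D'(t)=1+\int_t^{t_0}\kappa(t,v)D'(v)\,dv,\qquad0<t\le t_0 .
\]
The argument with the largest point of failure shows that $D'>0$ on $(0,t_0]$. Hence $D'(t)\ge1/(2tQ(t))$, which is not integrable at $0$. So $D(0+)=-\infty$, while $U_0(0+)$ is finite.
\end{proof}

\begin{remark}
Combined with Lemma \ref{lem:gamma}, this confirms the picture found numerically in \cite{ScSt18}. The number of $t_0$ giving a well-defined solution is zero for $C<\hC$, one for $C=\hC$, and two for $C>\hC$. Part (i) also shows that $U'(t_0-)<U'(t_0+)$ for each of these solutions, which is the non-smooth pasting discovered there.
\end{remark}

\section{Identifying the Sharp Constant}\label{sec:sharp}

In both directions we observe the Brownian motion only when its modulus reaches the levels of a geometric sequence with ratio $a$, and then let $a\searrow1$.

\begin{proposition}\label{prop:upper}
For every $t_0>0$, inequality \eqref{bdg} holds with $C=\Gamma(t_0)$.
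\end{proposition}

\begin{proof}
Let $U$ be the solution in Proposition \ref{prop:oide} (i). We have $\A U=0$ on $(0,t_0]$. For $t>t_0$ we have $\A U(t)=h(t)-C<h(t_0)-\Gamma(t_0)<0$. Hence Lemma \ref{lem:gen} and dominated convergence give
\begin{equation}\label{error}
e_a:=\E\big[(P_aU-U)^+(T_1)\big]=o(a-1),\qquad a\searrow1 .
\end{equation}

By monotone convergence it suffices to treat stopping times $\tau\le T_L$, for fixed $L>0$. Take $a>1$ and $n\ge1$, and put $r_k=La^{k-n}$ and $X_k=r_kU(Y_{r_k})$ for $0\le k\le n$. Let $N\le n$ be the first $k$ with $T_{r_k}\ge\tau$. This is a stopping time for $(\F(T_{r_k}))_k$. Using \eqref{markov} and the fact that each $Y_{r_k}$ has the law of $T_1$, we find
\[
\E[X_N]=\E[X_0]+\sum_{k<n}r_k\,\E\big[\mathbf 1_{\{N>k\}}(P_aU-U)(Y_{r_k})\big]
\le r_0\,\E[U(T_1)]+\frac{L\,e_a}{a-1}.
\]
If $N\ge1$ then $r_{N-1}\le B^*(\tau)$, so in all cases $r_N\le r_0+aB^*(\tau)$. Since $U\ge\phi$,
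\[
X_N\ge\sqrt{T_{r_N}}-Cr_N\ge\sqrt\tau-Cr_0-Ca\,B^*(\tau).
\]
Letting $n\to\infty$, so that $r_0\to0$, we obtain $\E[\sqrt\tau\,]\le Ca\,\E[B^*(\tau)]+Le_a/(a-1)$. Now let $a\searrow1$ and use \eqref{error}.
\end{proof}

\begin{proposition}\label{prop:lower}
If \eqref{bdg} holds with the constant $C$, then $C\ge\hC$.
\end{proposition}

\begin{proof}
By monotone convergence, \eqref{bdg} extends to all finite stopping times. Fix $a>1$ and define
\[
V_0=\phi,\qquad V_{n+1}=\max(\phi,P_aV_n),\qquad W_n=V_n-\phi\ge0 .
\]

We first bound $W_n$. Fix $t>0$, let $\theta_k=\inf\{s\ge0:|1+B(s)|=a^k\}$, and put $Z_k=(t+\theta_k)/a^{2k}$. As in \eqref{markov}, the conditional expectation of $a^{k+1}F(Z_{k+1})$ given $\F(\theta_k)$ is $a^kP_aF(Z_k)$. Let $N\le n$ be the first $k$ with $V_{n-k}(Z_k)=\phi(Z_k)$. Then $a^kV_{n-k}(Z_k)$, stopped at $N$, is a martingale starting at $V_n(t)$. Since $B^*(\theta_N)\le a^N+1$, inequality \eqref{bdg} gives
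\[
V_n(t)=\E\big[\sqrt{t+\theta_N}-Ca^N\big]\le\sqrt t+C\,\E\big[B^*(\theta_N)-a^N\big]\le\sqrt t+C .
\]
Thus $0\le W_n\le2C$ for all $n$.

Next we test against $q$. For bounded measurable $W\ge0$ write $\widetilde W=W\mathbf 1_{(0,\hht)}$. Lemma \ref{lem:sign} and \eqref{inv} yield
\[
\int_0^{\hht}q\,P_aW\ \ge\ \int_0^{\hht}q\,P_a\widetilde W\ \ge\ \int_0^\infty q\,P_a\widetilde W\ =\ \int_0^{\hht}q\,W .
\]
By definition $W_{n+1}\ge P_aW_n+d_a$, where
\[
d_a(t):=P_a\phi(t)-\phi(t)=\E\big[\sqrt{t+a^2\sigma_a}\,\big]-\sqrt t-C(a-1)
\]
is a bounded function with $d_a\ge-C(a-1)$. By induction,
\[
n\int_0^{\hht}q\,d_a\ \le\ \int_0^{\hht}q\,W_n\ \le\ 2C\,Q(\hht)\qquad\text{for all }n.
\]
Hence $\int_0^{\hht}q\,d_a\le0$. Divide by $a-1$ and let $a\searrow1$. Fatou's lemma, Lemma \ref{lem:gen} and \eqref{Aphi} give $\int_0^{\hht}q\,(h-C)\le0$, which is the claim.
\end{proof}

\begin{proof}[Proof of the equivalences in Theorem \ref{thm:main}]
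Proposition \ref{prop:lower} shows that (i) implies (iii). If (iii) holds, then $C=\Gamma(t_0)$ for some $t_0$ by Lemma \ref{lem:gamma}, and (ii) follows from Proposition \ref{prop:oide} (i). If (ii) holds, then $C=\Gamma(t_0)$ by Proposition \ref{prop:oide} (ii), and (i) follows from Proposition \ref{prop:upper}.
\end{proof}

\section{The Numerical Value}\label{sec:num}

It remains to evaluate $\hC$. Take $C=0$ and $t=\hht$ in \eqref{Jphi}, and insert the first series \eqref{G} into the double integral. This gives
\[
\hC=\sqrt{\hht}+\sum_{k\ge0}p_k\alpha_k,\qquad
p_k=\frac2{Q(\hht)}\int_0^{\hht}e^{-\lambda_k(\hht-r)}q(r)\,dr,\qquad
\alpha_k=\int_0^\infty\frac{e^{-\lambda_ks}}{2\sqrt{\hht+s}}\,ds .
\]
The $\alpha_k$ are positive and decreasing. The $p_k$ are positive, and their sum is $1$ by \eqref{adj}, because $q(\hht)=0$. Truncation therefore gives bounds on both sides:
\begin{equation}\label{enclose}
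S\le\hC\le S+\Big(1-\sum_{k\le3}p_k\Big)\alpha_4,\qquad S=\sqrt{\hht}+\sum_{k\le3}p_k\alpha_k .
\end{equation}

Differentiating \eqref{Q}, we see that $\hht$ is the unique positive zero of
\[
(1-t)-(9-t)e^{-4/t}+(25-t)e^{-12/t}-(49-t)e^{-24/t}+\cdots .
\]
This expression changes sign between $0.90336834$ and $0.90336835$, so $\sqrt{\hht}=0.9504569\dots$.

The other quantities in \eqref{enclose} come from the error function. Let
\[
R(y)=\int_0^\infty e^{-yu-u^2/2}\,du=\sqrt{\pi/2}\;e^{y^2/2}\operatorname{erfc}(y/\sqrt2).
\]
A substitution gives $\alpha_k=R(\mu_k\sqrt{\hht})/\mu_k$. Using $R'=yR-1$, one checks that for $m>0$ the function $I(t)=e^{-m^2/(2t)}\operatorname{Im}R(m/\sqrt t-i\mu_k\sqrt t)$ satisfies
\[
I'+\lambda_kI=\tfrac12\mu_k\,t^{-1/2}e^{-m^2/(2t)},\qquad I(0+)=0 .
\]
Integrating by parts in the definition of $p_k$ and summing over odd $m$, we obtain
\[
p_k=2-\frac{2\mu_k}{Q(\hht)}\sum_{n\ge0}(-1)^ne^{-(2n+1)^2/(2\hht)}\operatorname{Im}R\Big(\frac{2n+1}{\sqrt{\hht}}-i\mu_k\sqrt{\hht}\Big).
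\]
Here $Q(\hht)=0.59769\dots$. As $|R(y)|\le1/\operatorname{Re}y$, the terms with $n\ge3$ contribute less than $10^{-10}$ for $k\le3$. Evaluating these expressions gives the following values, each to within $10^{-7}$.
\[
\begin{array}{c|ccccc}
k&0&1&2&3&4\\\hline
p_k&0.9750223&0.0219106&0.0021543&0.0005268&\\
\alpha_k&0.3293933&0.0453040&0.0167655&0.0086247&0.0052356
\end{array}
\]
The two bounds in \eqref{enclose} are thus $1.2726560$ and $1.2726580$, each with an error below $3\cdot10^{-7}$. Hence $1.272655<\hC<1.272659$, which completes the proof of Theorem \ref{thm:main}. These evaluations of $\exp$ and $\operatorname{erfc}$ are the only numerical input in the paper, and the equivalence of (i), (ii) and (iii) does not depend on them.

\appendix
\section{The Sign of the Adjoint Solution}

\begin{proof}[Proof of Lemma \ref{lem:sign}]
The exit time $T_1$ has Laplace transform $1/\cosh z=\prod_{k\ge0}(1+\lambda/\lambda_k)^{-1}$. It is therefore distributed as a sum of independent exponential variables with rates $\lambda_k$, see \cite{BiPiYo01}. Its characteristic function decays faster than any power, so its density $f$ is smooth on $\R$. The density vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$. The class of laws on $\R$ with a log-concave density is closed under convolution and under non-degenerate weak limits \cite{Ib56}. Hence $f$ is log-concave.

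By \eqref{LQ} we have $Q(t)=\frac12\int_0^\infty f(t-s)s^{-1/2}\,ds$. Differentiating and then integrating by parts,
\[
\frac{q(t)}{f(t)}=\frac1{2f(t)}\int_0^\infty f'(t-s)s^{-1/2}\,ds=\frac14\int_0^\infty\Big[1-\frac{f(t-s)}{f(t)}\Big]s^{-3/2}\,ds .
\]
For each $s>0$, log-concavity makes $f(t-s)/f(t)$ non-decreasing in $t$. If $t<s<t'$, this ratio is zero at $t$ and positive at $t'$. So $q/f$ is strictly decreasing. Since $Q$ is positive and vanishes at $0$ and at $\infty$, its derivative $q$ takes both signs, and the lemma follows.
\end{proof}

\end{document}
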